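# Positional Injectivity by Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondeau-Patissier and Clairambault proved that, in Hyland-Ong games, a total finite innocent strategy is determined by its *positions*, that is, by its plays with the order of the moves forgotten. Their proof recovers the causal structure of a carefully chosen position, up to bisimulation.

In this paper, we give a short proof which does not need to recover that structure. We encode a finite innocent strategy by natural numbers. A double counting shows that each non-zero one is the maximum, over plays of the strategy, of a weight that ignores the order of moves. Totality is never used, so the proof also settles the case of finite partial strategies, which they left open.

## 1 Introduction

In *game semantics*, a program is described by the dialogues, or *plays*, that it can have with its environment. Pure programs correspond to the *innocent strategies* of Hyland and Ong [7]. *Relational semantics* keeps less: it records which calls are made and how often, but not when. The two are linked by *positions*, which are plays without their chronology. This link was developed by Melliès for asynchronous games [9] and by Boudes for pointer games [4].

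Does passing to positions lose information? Blondeau-Patissier and Clairambault [3] showed that it can, but that it does not for total finite innocent strategies. They call this property *positional injectivity*. Their proof, the only one we know of, first translates strategies into causal structures. It then builds an expansion in which Opponent's groups of repeated moves have distinct powers of two as sizes. Finally it compares the causal explanations of the resulting position, using two notions of bisimulation, a theory of minimal contexts, and an equivalence relation of "clones". The argument needs totality, and [3] asks whether the result holds without it.

Our proof works directly on plays and replaces these tools with one inequality. We give a strategy a Gödel number, or *code*, which is a *convex* function of the codes of its immediate subtrees. A convex function is the maximum of its tangents, and Opponent can realize a tangent of slope $n$ by visiting a subtree $n$ times. The code is therefore the maximum, over plays, of a sum with one term per Player move. Such a sum does not depend on the order of the moves, so strategies with the same positions have the same code.

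Several ingredients come from earlier work. Letting Opponent repeat moves a calibrated number of times is the starting point of [3], which credits de Carvalho [5]. An extremal argument, on sizes of trees, is used in [3] to recover the longest P-views of a partial strategy. Our code adapts Ackermann's coding of hereditarily finite sets [1]. Taking an optimum of additive weights is what the tropical relational model does [8], and Barbarossa and Pistone [2] point out the resemblance of that model to convex conjugation. We handle pointers with a finite stock of names, in the spirit of Statman's reduction of simple types to a type of trees [10]. No result of these papers is needed in our proofs.

Tsukada and Ong [11] also label moves to obtain an injectivity theorem. Their labels tie each Opponent move to its answer, and so add information to positions. Our names are unconstrained and add none.

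Section 2 recalls the setting and states the theorem. Section 3 defines codes, and Section 4 proves positional injectivity. Section 5 relaxes finiteness, and Section 6 concludes.

## 2 Innocent Strategies and Positions

The definitions in this section are those of [3], in lighter notation.

### 2.1 Arenas, Plays and Strategies

**Definition 1.** An **arena** $A$ is a forest of **moves**, each at finite depth and each either negative (an **O-move**) or positive (a **P-move**). The roots, called **initial** moves, are negative. A move **enables** its children, which have the opposite polarity.

**Definition 2.** A **play** is a finite sequence of moves of alternating polarities, in which each occurrence of a non-initial move points to an earlier occurrence of the move enabling it, its **justifier**. A play is **well-opened** if exactly one of its occurrences is initial.

So Opponent moves first and, as in [3], may return to any earlier P-move as often as it likes. Equality of plays includes equality of pointers.

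**Definition 3.** A **strategy** $\sigma : A$ is a non-empty set of even-length plays which is:

- *prefix-closed:* it contains the even-length prefixes of its plays;
- *deterministic:* if $sab, sab' \in \sigma$, then $sab = sab'$.

We say that $\sigma$ **answers** an odd-length play $u$ if $ub \in \sigma$ for some $b$.

### 2.2 Visibility and Innocence

**Definition 4.** The **P-view** $\ulcorner s\urcorner$ of a play $s$ is given by $\ulcorner\varepsilon\urcorner=\varepsilon$ and

$$
\begin{array}{rcll}
\ulcorner s\,a\urcorner &=& a & \text{if } a \text{ is initial,}\\
\ulcorner s\,b\,t\,a\urcorner &=& \ulcorner s\,b\urcorner\, a & \text{if } a \text{ is an O-move pointing to } b,\\
\ulcorner s\,b\urcorner &=& \ulcorner s\urcorner\, b & \text{if } b \text{ is a P-move whose justifier lies in } \ulcorner s\urcorner.
\end{array}
$$

Pointers are retained, and the P-view is undefined in all other cases. A play is **visible** if all its prefixes have a P-view.

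The plays that arise as P-views are those in which every O-move after the first points to the move just before it. Each is its own P-view.

**Definition 5.** A strategy $\sigma$ is **innocent** if its plays are visible and the following holds. Whenever $sab, t\in\sigma$ and $ta$ is a play with $\ulcorner ta\urcorner=\ulcorner sa\urcorner$, we have $tab\in\sigma$, with $b$ pointing so that $\ulcorner tab\urcorner=\ulcorner sab\urcorner$.

We write $V(\sigma)=\{\ulcorner s\urcorner \mid s\in\sigma\}$. The following properties are standard [7].

**Fact 6.** *Let $\sigma,\tau : A$ be innocent.*

- *(a) $V(\sigma)\subseteq\sigma$. So $V(\sigma)$ is the set of P-views belonging to $\sigma$.*
- *(b) If $s\in\sigma$, $sa$ is a play and $\ulcorner sa\urcorner b\in\sigma$, then $sab\in\sigma$, with $\ulcorner sab\urcorner=\ulcorner sa\urcorner b$.*
- *(c) If $V(\sigma)\subseteq\tau$, then $\sigma\subseteq\tau$.*

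*Proof.* For (a), take $sab\in\sigma$. Then $\ulcorner sa\urcorner=ta$, where $t$ is the P-view of an even-length prefix of $s$. By induction $t\in\sigma$, so $\ulcorner sab\urcorner=tab\in\sigma$ by innocence. Item (b) is innocence applied to $\ulcorner sa\urcorner b$ and $s$. Item (c) follows from (b) by induction on plays. ∎

### 2.3 Positions

The pointers of a well-opened play arrange its occurrences into a tree labelled by moves.

**Definition 7.** The **position** of a well-opened play is the isomorphism class of this labelled tree. We write $\mathrm{Pos}(\sigma)$ for the set of positions of the well-opened plays of $\sigma$.

Thus two plays have the same position exactly when some bijection between their occurrences preserves moves and pointers.

### 2.4 Main Result

An innocent strategy $\sigma$ is **finite** if $V(\sigma)$ is finite. It is **total** if it answers every play $sa$ with $s\in\sigma$.

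**Theorem 8.** *Let $\sigma,\tau$ be finite innocent strategies on an arena $A$. Then $\sigma=\tau$ if and only if $\mathrm{Pos}(\sigma)=\mathrm{Pos}(\tau)$.*

The main theorem of [3] is the case where $\sigma$ and $\tau$ are also total.

## 3 Numerical Presentation

Fix a finite set $M$ of moves and an integer $d\ge 1$. In Sections 3 and 4, all plays and strategies are **over $M$**, meaning that they only use moves in $M$. Any finite innocent strategy is over some finite set, since in its plays each O-move and the P-move after it end an element of $V(\sigma)$.

### 3.1 Names and Letters

We describe pointers as one describes variable binding: O-moves introduce names, and P-moves use them.

**Definition 9.** A **named play** is a play in which each occurrence of an O-move carries a **name** in $\{1,\dots,d\}$. Names are arbitrary and may repeat. The **letter** $\ell(e)\in M\times\{1,\dots,d\}$ of an occurrence $e$ consists of its move together with:

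- its own name, if $e$ is an O-move;
- the name of its justifier, if $e$ is a P-move.

There are $N=d\,|M|$ letters, which we identify with the numbers $0,\dots,N-1$. A letter is positive, negative or initial if its move is. P-views retain names, and hence letters. A named play belongs to $\sigma$ if it does once its names are erased.

For a P-move $b$, let $E(b)$ be the set of letters whose move is enabled by $b$. If a named P-view $p$ ends with $b$ and $m\in E(b)$, we write $pm$ for the named P-view that extends $p$ by an O-move with letter $m$, pointing to $b$. We regard an initial letter as a named P-view of length one.

### 3.2 From Strategies to Codes

For each letter $m$ and each $x\in\mathbb N$, set $g_m(x)=2^{\,m+Nx}$.

**Definition 10.** Let $\sigma$ be finite and innocent. The **code** $c_\sigma(u)$ of an odd-length named P-view $u$ is $0$ if $\sigma$ does not answer $u$. If $ub\in\sigma$, it is

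$$
c_\sigma(u)\;=\;2^{\ell(b)}+\sum_{m\in E(b)} g_m\big(c_\sigma(ubm)\big). \tag{1}
$$

Here $b$ is unique by determinism, and the recursion ends because the P-views in $\sigma$ have bounded length. Note that $c_\sigma(u)>0$ exactly when $\sigma$ answers $u$.

With enough names, codes determine strategies.

**Lemma 11.** *Let $\sigma,\tau$ be finite and innocent, with P-views of length at most $2d$. If $c_\sigma(i)=c_\tau(i)$ for every initial letter $i$, then $\sigma=\tau$.*

*Proof.* The right-hand side of (1) is a sum of powers of two. Its exponents are distinct modulo $N$, since $\ell(b)$ is a positive letter and the $m$ are distinct negative letters. So the binary expansion of $c_\sigma(u)$ determines $\ell(b)$ and every $c_\sigma(ubm)$.

Take a non-empty $p\in V(\sigma)$ and give its O-moves distinct names. Let $ub$ be an even-length prefix of $p$ with $c_\sigma(u)=c_\tau(u)$; by hypothesis this equality holds when $u$ has length one. The common code is non-zero, so $\tau$ answers $u$ with some $b'$, and $\ell(b')=\ell(b)$. Thus $b$ and $b'$ are the same move, and their justifiers have the same name and so coincide.

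Hence $ub\in\tau$, and $c_\sigma(ubm)=c_\tau(ubm)$ for all $m\in E(b)$. This covers the next odd-length prefix of $p$, so by induction $p\in\tau$. Fact 6(c) gives $\sigma\subseteq\tau$, and the other inclusion is symmetric. ∎

## 4 Positional Injectivity

It remains to read codes from positions. Suppose that $g_m$ were affine, with slope $n$. Then unfolding (1) would express the code as a sum over the P-moves of a play in which Opponent plays $m$ exactly $n$ times wherever it is answered. In fact $g_m$ is only convex, so we use its tangents.

### 4.1 Tangents and Weights

Set $\delta_m(0)=0$, and $\delta_m(x)=g_m(x)-g_m(x-1)$ for $x\geq 1$. This sequence of natural numbers is increasing. For $n\in\mathbb N$, let

$$
w_m(n)=\min_{y\in\mathbb N}\big(g_m(y)-ny\big).
$$

The minimum exists because $g_m$ grows exponentially. Up to sign, $w_m$ is the Legendre transform of $g_m$.

**Lemma 12.** *For all $n,x\in\mathbb N$ we have $g_m(x)-nx\ge w_m(n)$, with equality if $n=\delta_m(x)$.*

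*Proof.* The inequality holds by definition. From $y-1$ to $y$, the quantity $g_m(y)-ny$ changes by $\delta_m(y)-n$. If $n=\delta_m(x)$, this change is at most $0$ for $y\le x$ and at least $0$ for $y>x$. So the minimum is reached at $x$. ∎

**Definition 13.** Let $s$ be a named well-opened play. Write $n(b,m)$ for the number of occurrences with letter $m$ that point to the occurrence $b$. The **weight** of $s$ is

$$
W(s)=\sum_{b}\Big(2^{\ell(b)}+\sum_{m\in E(b)} w_m\big(n(b,m)\big)\Big),
$$

where $b$ ranges over the occurrences of P-moves in $s$.

The weight depends only on moves, pointers and names. It involves neither a strategy nor the order of the moves.

### 4.2 Codes as Maximal Weights

**Proposition 14.** *Let $\sigma$ be finite and innocent, and let $i$ be an initial letter that $\sigma$ answers. Then*

$$
c_\sigma(i)=\max\{\,W(s)\mid s\in\sigma \text{ is named, well-opened, and starts with } i\,\}.
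$$

*Proof.* *Upper bound.* Let $s$ be such a play. For an occurrence $e$, write $v(e)$ for the named P-view of the prefix of $s$ ending at $e$. For an occurrence $b$ of a P-move and $m\in E(b)$, put $x(b,m)=c_\sigma(v(b)\,m)$. We compute in two ways the sum

$$S=\sum_a c_\sigma(v(a))$$

over the occurrences $a$ of O-moves.

First, pair each $a$ with the P-move $b$ that follows it. By Fact 6(a) we have $v(a)\,b=v(b)\in\sigma$, so (1) gives

$$
S=\sum_b\Big(2^{\ell(b)}+\sum_{m\in E(b)} g_m\big(x(b,m)\big)\Big).
$$

Second, group the occurrences $a$ by justifier and letter. The initial one has P-view $i$. Any other points to some $b$ and has some letter $m\in E(b)$, and then $v(a)=v(b)\,m$. So

$$
S=c_\sigma(i)+\sum_b\sum_{m\in E(b)} n(b,m)\,x(b,m).
$$

Comparing the two expressions, we get

$$
c_\sigma(i)=\sum_b\Big(2^{\ell(b)}+\sum_{m\in E(b)}\big[\,g_m(x(b,m))-n(b,m)\,x(b,m)\,\big]\Big).
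$$

By Lemma 12 this is at least $W(s)$, and it equals $W(s)$ provided that

$$
n(b,m)=\delta_m\big(x(b,m)\big)\quad\text{for all } b \text{ and all } m\in E(b). \tag{2}
$$

*Attainment.* We build a play satisfying (2). Start with $i$ and its answer, and proceed in rounds $k=1,2,\dots$. In round $k$, consider each occurrence $b$ with $v(b)$ of length $2k$, and each $m\in E(b)$. Opponent plays $m$, pointing to $b$, exactly $\delta_m(x(b,m))$ times, and lets $\sigma$ answer each time.

These answers exist. Indeed, since $\delta_m(0)=0$, the move is only played when $x(b,m)>0$. In that case $\sigma$ answers its P-view $v(b)\,m$, and Fact 6(b) applies.

Each round is finite, and the P-moves added in round $k$ have P-views of length $2k+2$. As $\sigma$ is finite, the process stops. Every $b$ is treated in exactly one round, so (2) holds. ∎

For example, the arena of $(o\to o)\to o\to o$ has an initial move $q$ enabling $f$ and $z$, with $f$ enabling a move $r$. Take $d=1$ and number $z,r,f,q$ as $0,1,2,3$. For the strategy of $\lambda f.\lambda z.\,f\,z$ we find $c_\sigma(qfr)=1$ and $c_\sigma(q)=4+32=36$. Its well-opened plays are $qf(rz)^n$, of weight

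$$4+w_1(n)+n=4+\min(2+n,\ 32,\ 512-n,\ \dots).$$

The maximum is $36$, first reached at $n=30=\delta_1(1)$.

### 4.3 Positional Injectivity

**Corollary 15.** *Let $\sigma,\tau$ be finite and innocent, with $\mathrm{Pos}(\sigma)\subseteq\mathrm{Pos}(\tau)$. Then $c_\sigma(i)\le c_\tau(i)$ for every initial letter $i$.*

*Proof.* We may assume $c_\sigma(i)>0$. By Proposition 14, some named well-opened $s\in\sigma$ starting with $i$ has weight $c_\sigma(i)$. By hypothesis, there are a well-opened $t\in\tau$ and a bijection from the occurrences of $s$ to those of $t$ that preserves moves and pointers. Copy the names of $s$ to $t$ along this bijection. Then $t$ starts with $i$ and $W(t)=W(s)$. By Proposition 14 again, $c_\sigma(i)=W(t)\le c_\tau(i)$. ∎

*Proof of Theorem 8.* Equal strategies have equal positions. Conversely, assume $\mathrm{Pos}(\sigma)=\mathrm{Pos}(\tau)$. Choose $M$ and $d$ so that both strategies are over $M$ and have P-views of length at most $2d$. Corollary 15, applied in both directions, gives $c_\sigma(i)=c_\tau(i)$ for every initial letter $i$. By Lemma 11, $\sigma=\tau$. ∎

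## 5 Beyond Finite Strategies

Call an innocent strategy $\sigma$ **noetherian** [6] if $V(\sigma)$ has no infinite chain for the prefix order. Such a strategy need not be finite: the successor function on natural numbers is an example.

Section 5 of [3] exhibits two distinct innocent strategies with the same positions, neither of them noetherian. Corollary 15 shows that every counter-example has this feature.

**Theorem 16.** *Let $\sigma,\tau:A$ be innocent, with $\sigma$ noetherian. If $\mathrm{Pos}(\sigma)=\mathrm{Pos}(\tau)$, then $\sigma=\tau$.*

*Proof.* For a finite set $M$ of moves, the plays of $\sigma$ over $M$ form a noetherian innocent strategy. Its positions are those of $\sigma$ whose labels lie in $M$. The plays of $\tau$ over $M$ likewise form an innocent strategy, with the same positions. Since each play is over some finite set, we may assume that $\sigma$ and $\tau$ are over a finite $M$.

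There are then finitely many P-views of each length, so $\sigma$ is finite by König's lemma. By Theorem 8, it suffices to bound the lengths of the P-views of $\tau$.

Take $d=1$. Let $p\in V(\tau)$ have length $2k>0$ and first letter $i$. Let $\tau_k$ consist of the plays of $\tau$ whose even-length prefixes all have P-views of length at most $2k$. This is a finite innocent strategy containing $p$, and $\mathrm{Pos}(\tau_k)\subseteq\mathrm{Pos}(\sigma)$.

Since $g_m(x)>x$, equation (1) shows that $c_{\tau_k}$ is positive and strictly decreasing along the $k$ odd-length prefixes of $p$. With Corollary 15, this gives $k\le c_{\tau_k}(i)\le c_\sigma(i)$. There are finitely many initial letters, so $k$ is bounded. ∎

## 6 Conclusion

Positional injectivity follows from two observations: a finite innocent strategy is determined by codes built from convex functions, and these codes are maximal weights of plays. Totality plays no role, because an unanswered move has code $0$ and the play that we construct never asks it.

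The approach of [3] gives something that ours does not, namely a bisimulation between any two causal explanations of a characteristic position. For injectivity, it is enough that two named plays with the same moves, pointers and names have the same weight.
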